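\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\tfrac{\sqrt{-1}}{2\pi}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A direct proof of the singular DUY theorem]
{A direct proof of the Donaldson-Uhlenbeck-Yau theorem for normal
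projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Wentworth that a stable
reflexive sheaf on a normal projective variety, smooth in codimension two,
carries an admissible Hermitian-Einstein metric, unique up to scale. The
metric is a limit of solutions of Dirichlet problems on the regular locus.
A sharp mean value inequality and a count of holomorphic sections show that
the limit is nondegenerate. Neither resolution of singularities nor the
smooth Donaldson-Uhlenbeck-Yau theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Donaldson-Uhlenbeck-Yau (DUY) theorem, a slope stable bundle on a
compact K\"ahler manifold carries a Hermitian-Einstein (HE) metric
\cite{D85,UY,D87}. Bando and Siu \cite{BS} obtained the same conclusion for
reflexive sheaves, with a metric that may be singular but has square
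integrable curvature. Chen and Wentworth \cite{CW} then allowed the base to
be singular as well. They deduced that reflexive tensor products of stable
sheaves are polystable, and they characterized equality in the
Bogomolov-Gieseker inequality.

The proofs of their theorem that we know all begin in the same way. One
resolves the variety and the sheaf, shows that stability survives a
perturbation of the polarization, and applies the smooth DUY theorem. The
resulting metrics must then be controlled as the perturbation is removed.
In \cite{CW} this takes Uhlenbeck compactness, the extension theorems of
Bando-Siu and Siu, and the Mehta-Ramanathan restriction theorem. Chen
\cite{Ch} avoids the restriction theorem and treats all normal K\"ahler
varieties, again through a gauge theoretic limit. Cao, Graf, Naumann,
P\u aun, Peternell and Wu \cite{CGNPPW} instead combine a uniform mean
value inequality of Guo, Phong and Sturm with the method of Simpson
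\cite{Si}, which rests on the Uhlenbeck-Yau regularity theorem for weakly
holomorphic subbundles. Pan \cite{Pa} follows a similar scheme, with a
uniform Sobolev inequality, in the non-K\"ahler setting. The recent proofs
of the smooth theorem in \cite{JMS,WYY} also produce their destabilizing
sheaves by the method of Uhlenbeck and Yau.

The proof given here uses none of these tools. It takes place on the
variety itself, with one fixed K\"ahler metric. The only nonlinear PDE
result we quote is Donaldson's solution of the Dirichlet problem (Theorem
\ref{thm:dirichlet}), which involves neither stability nor singularities.
The other inputs are classical facts about subharmonic functions, linear
elliptic equations and projective varieties.

\subsection{Main result}
Let $Y\subset\PP^N$ be a normal projective variety that is smooth in
codimension $2$, and let $\omega$ be the restriction of the Fubini-Study
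form to $Y^{reg}$. The following is \cite[Thm.\ 1.1]{CW}.

\begin{thm}[{\sc Singular DUY}]\label{thm:main}
Every stable reflexive sheaf $\Fc$ on $(Y,\omega)$ carries an admissible HE
metric, and any two such metrics differ by a constant factor. If $s$ is a
holomorphic section of $\Fc$ over an open subset of $Y$, then
$\log^+|s|^2\in W^{1,2}_{loc}\cap L^\infty_{loc}$.
\end{thm}

\begin{rmk}
The case of smooth $Y$ is proved along with the rest. The hypothesis on
codimension is needed only for the $L^2$ bound on the curvature. We do make
essential use of the projective embedding, so we do not recover the
K\"ahler versions in \cite{Ch,CGNPPW}.
\end{rmk}

\subsection{Sketch of the proof}
We solve the HE equation on an exhaustion of the regular locus and rescale
the solutions to be uniformly bounded. A mean value inequality shows that
they have a nonzero limit $h$, which is at first only a measurable
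semidefinite form. The issue is whether $h$ has a kernel.

Here the constant in the mean value inequality matters. It is exactly the
constant for $\PP^n$, and it implies that a form of rank $q$ can see at
most $(q+o(1))\deg(Y)k^n/n!$ independent sections of $\Fc(k)$. Comparison
with the Hilbert polynomial shows that the kernel of $h$ is generically an
algebraic subsheaf. The Poincar\'e-Lelong formula shows that this subsheaf
would destabilize $\Fc$. This is the only place where the existence proof
uses stability.

The Einstein constant of each Dirichlet solution is chosen so that the
metric and its dual have the same size. The limit is then controlled from
both sides, and the $L^2$ bound on its curvature follows by integration by
parts. Uniqueness comes from Stokes' theorem on linear curve sections of
$Y$, which miss the singularities.

Several ingredients have precedents. Exhaustion by Dirichlet problems is
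used on noncompact manifolds by Ni and Ren \cite{NR} and by Mochizuki
\cite{Mo}. Looking for a destabilizing sheaf in the kernel of a rescaled
limit goes back to \cite{UY}. Our mean value inequality is a form of
Lelong's monotonicity formula. Turning such an inequality into a dimension
bound is a familiar device, see P.~Li \cite{Li} and, for asymptotically
sharp constants, Berman \cite{Be}. Sections are counted in
\cite[\S4.2]{CW} to extend a limit sheaf, and Hashimoto and Keller
\cite{HK} approach the smooth theorem through spaces of sections. The
transgression formulas in \S\ref{sec:curvature} are those of Donaldson
\cite{D85}, and slicing is used for regularity in \cite{BS,Ch}. What we
believe to be new is the use of the sharp count in place of the regularity
and compactness theorems, together with the choice of Einstein constants.

\section{A mean value inequality}

\subsection{Admissible HE metrics}
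Let $n=\dim Y$, $V=\deg Y$ and $r=\rk\Fc$. Let $Z$ be the set of points at
which $Y$ is singular or $\Fc$ is not locally free. Since $\Fc$ is
reflexive, $Z$ has codimension at least $3$. Put $X=Y\setminus Z$ and
$E=\Fc|_X$.

We write $dd^c=\ii\partial\db$ and normalize $\omega$ to be
$dd^c\log(1+|z|^2)$ in unitary affine coordinates. Functions are integrated
against $\omega^n$, so $\int_X1=V$. For a $(1,1)$-form $\alpha$, a function
$u$, and a metric $h$ with Chern curvature $F_h$, set
$$
\Lambda\alpha=\frac{\alpha\wedge\omega^{n-1}}{\omega^n}\ ,\qquad
\Delta u=\Lambda dd^cu\ ,\qquad \Theta_h=\ii F_h\ .
$$
We call $h$ \emph{HE with constant $\lambda$} if
$\Lambda\Theta_h=\lambda\Id$. The bundle $\Oc(1)$ always has its
Fubini-Study metric, which is HE with constant $1$. The degree of a
torsion-free sheaf $\Gc$ is the degree of a Weil divisor representing
$\det\Gc$. We normalize the slope as $\mu(\Gc)=\deg\Gc/(V\rk\Gc)$, so that
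$\mu(\Gc(k))=\mu(\Gc)+k$. The letters $c,C$ denote positive constants that
may change from line to line.

\begin{defi}[{\cite{BS,CW}}]
An \emph{admissible HE metric} on $\Fc$ is a smooth HE metric $h$, defined
off a closed set $\Sigma\supset Z$ of Hausdorff dimension at most $2n-4$,
such that $\int|\Theta_h|^2<\infty$.
\end{defi}

For a holomorphic section $s$ of a Hermitian bundle, let
$Q(s)=\ii\langle\partial_hs,\partial_hs\rangle$, a semipositive
$(1,1)$-form. The Bochner formula and the Cauchy-Schwarz inequality give,
for $t>0$,
\begin{align}
dd^c|s|^2&=Q(s)-\langle\Theta_hs,s\rangle\ ,\label{eq:bochner}\\
dd^c\log(t+|s|^2)&\geq\frac{t\,Q(s)}{(t+|s|^2)^2}
-\frac{\langle\Theta_hs,s\rangle}{t+|s|^2}\ .\label{eq:logbochner}
\end{align}

\begin{defi}
Let $k\geq0$. A locally bounded measurable function $f\geq0$ on an open
subset of $X$ \emph{has weight $k$} if $\Delta\log(f+t)\geq-k$ as
distributions, for every $t>0$.
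\end{defi}

By \eqref{eq:logbochner}, if $h$ is HE with constant at most $k$, then
$\sum_a|s_a|^2$ has weight $k$ for any finite set of holomorphic sections.
The condition passes to locally bounded almost everywhere limits. If
$dd^c\phi=\omega$, it says that $\log(f+t)+k\phi$ is subharmonic for
$\Delta$. The usual properties of subharmonic functions therefore show the
following for $f$ of weight $k$.
\begin{itemize}
\item $\Delta(fe^{k\phi})\geq0$.
\item On a connected set, either $f=0$ a.e., or $\log f\in L^1_{loc}$ and
$\Delta\log f\geq-k$.
\item If $f$ is bounded, the condition extends across isolated points.
\end{itemize}

\subsection{Cut-off functions}
Let $\delta$ be the distance to $Z$ in $\PP^N$. By Lelong's monotonicity
formula \cite[\S15]{Chi}, a projective variety of pure dimension $e$ meets
a ball of small radius $\ep$ centered on it in a set of volume between
$c\ep^{2e}$ and $C\ep^{2e}$. The lower bound, applied to the components of
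$Z$, shows that $Z$ is covered by $C\ep^{6-2n}$ such balls. The upper
bound, applied to $Y$, then gives
\begin{equation}\label{eq:tube}
\Vol(X\cap\{\delta\leq\ep\})\leq C\ep^6\ .
\end{equation}
By mollifying on $\PP^N$ we obtain smooth functions $0\leq\chi_\ep\leq1$
that vanish on $\{\delta\leq\ep\}$, equal $1$ on $\{\delta\geq2\ep\}$, and
satisfy $|d\chi_\ep|\leq C\ep^{-1}$ and $|dd^c\chi_\ep|\leq C\ep^{-2}$.
(If $Z=\emptyset$, take $\chi_\ep=1$.) These bounds persist on restriction
to $X$. Hence, for every $\zeta\in C^\infty(\PP^N)$,
\begin{equation}\label{eq:cutoff}
\int_X|\Delta(\chi_\ep\zeta)-\Delta\zeta|\longrightarrow0
\qquad\text{as }\ep\to0\ .
\end{equation}

\subsection{The inequality}
For real $k>0$, write $\binom{n+k}{n}=(k+1)\cdots(k+n)/n!$.

\begin{prop}[{\sc Mean value inequality}]\label{prop:mean}
Let $f$ be a bounded function of weight $k>0$ on $X$, not zero almost
everywhere. Then:
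\begin{enumerate}
\item the positive measure $(\Delta\log f+k)\,\omega^n$ has mass at most
$kV$;
\item $f\leq\binom{n+k}{n}\int_Xf$ almost everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The function $u_t=\log(f+t)$ is bounded, so \eqref{eq:cutoff} with
$\zeta=1$ gives $\int_X\chi_\ep(\Delta u_t+k)\to kV$. Thus the positive
measure $(\Delta u_t+k)\omega^n$ has mass at most $kV$. The same holds for
its weak limit as $t\to0$.

(2) Let $x\in X$ be a Lebesgue point of $f$, and take unitary affine
coordinates $z$ centered at $x$. Put
$$
\phi=\log(1+|z|^2)\ ,\qquad g=fe^{k\phi}\ ,\qquad
I(t)=\int_{X\cap\{\phi<t\}}g\ .
$$
Then $\Delta\phi=1$ and $\Delta g\geq0$. The form
$\ii\partial\phi\wedge\db\phi$ has rank at most one and is bounded above by
$|z|^2\omega$, so
$$
\Lambda\big(\ii\partial\phi\wedge\db\phi\big)\leq\frac{e^\phi-1}{n}\ .
$$
Given $0\leq\psi\in C_c^\infty(0,\infty)$, let
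$\Psi(\tau)=\int\psi(t)(t-\tau)^+dt$. Then $\Psi(\phi)$ is a smooth
nonnegative function on $\PP^N$, and $g$ is bounded on its support. Test
$\Delta g\geq0$ against $\chi_\ep\Psi(\phi)$ and use \eqref{eq:cutoff}.
Since $\Psi'(\tau)=-\int_\tau^\infty\psi$ and $\Psi''=\psi$, we get
$$
0\leq\int_Xg\,\Delta\Psi(\phi)\leq
-\int\psi(t)I(t)\,dt+\frac1n\int\psi(t)(e^t-1)\,dI(t)\ .
$$
That is, $(e^t-1)I'\geq nI$ as distributions, so $I(t)/(1-e^{-t})^n$ is
nondecreasing. Its limit as $t\to0$ is $f(x)$, because $X$ is smooth at $x$
and $(1-e^{-t})^n$ is the volume of $\{\phi<t\}$ in a linear $\PP^n$
through $x$. Therefore
$$
\int_Xf=k\int_0^\infty e^{-kt}I(t)\,dt\geq
f(x)\,k\int_0^\infty e^{-kt}(1-e^{-t})^n\,dt
=f(x)\binom{n+k}{n}^{-1}.\qedhere
$$
\end{proof}

\section{Limits of HE metrics}

\subsection{The Dirichlet problem and interior estimates}

\begin{thm}[{\sc Donaldson} {\cite[Thm.\ 1]{D92}}]\label{thm:dirichlet}
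Let $\overline\Omega$ be a compact connected K\"ahler manifold with
nonempty smooth boundary, and let $E$ be a holomorphic bundle over
$\overline\Omega$. Every smooth Hermitian metric on $E|_{\partial\Omega}$
extends to a smooth metric $h$ on $E$ with $\Lambda\Theta_h=0$.
\end{thm}

If $\Delta w=-1$ and $w|_{\partial\Omega}=0$, then $e^{\lambda w}h$ has the
same boundary values and is HE with constant $\lambda$. So the Dirichlet
problem has a solution for every $\lambda$, depending continuously on
$\lambda$.

The next estimate is standard (cf.\ \cite{BS}), and we include the short
proof.

\begin{lem}\label{lem:interior}
A family of HE metrics with bounded constants that is locally uniformly
bounded above and below is bounded in $C^\infty_{loc}$.
\end{lem}

\begin{proof}
Work on a coordinate ball, in a holomorphic frame. Regard $h$ as a matrix,
and let $A=h^{-1}\partial h$, so that $\db A=F_h$. Norms and covariant
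derivatives are those of $h$ and $\omega$. By the Bianchi identity,
$\omega^{k\bar l}\nabla_k\nabla_{\bar l}A$ is a derivative of
$\Lambda F_h$, so it vanishes. Commuting the two derivatives produces a
Ricci term and the commutator $[\Lambda F_h,A]=0$. Hence
$\Delta|A|^2\geq c|\nabla A|^2-C|A|^2$, and for a cut-off function $\zeta$
supported in the ball,
$$
\Delta(\zeta^2|A|^2)\geq-C|A|^2\ .
$$
Summing \eqref{eq:bochner} over the frame gives
$\Delta\tr h\geq c|A|^2-C$. For a large constant $B$ we thus have
$\Delta(\zeta^2|A|^2+B\tr h)\geq|A|^2-C$, and the maximum principle bounds
$\zeta^2|A|^2$. So $dh$ is locally bounded. The HE equation expresses
$\Delta h$ as a smooth function of $h$ and $dh$, and linear $L^p$ and
Schauder estimates give the rest.
\end{proof}

\subsection{Nondegeneracy}
Choose $m\geq1$ and finitely many sections $s_a$ generating $\Fc(m)$ and
$t_b$ generating $\Fc^*(m)$. For a metric $h$ on $E$, put
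$$
f^+(h)=\sum_a|s_a|_h^2\ ,\qquad f^-(h)=\sum_b|t_b|_{h^*}^2\ .
$$
A bound on $f^+(h)$ bounds the norm of any section of any $\Fc(k)$, locally
on $Y$, since such a section is locally a combination of the $s_a$ with
holomorphic coefficients. Let $h_0$ be the metric induced by the embedding
of $E$ as a subbundle of $\bigoplus_b\Oc(m)$, that is,
$|v|_{h_0}^2=\sum_b|t_b(v)|^2$. Then
\begin{equation}\label{eq:h0}
\Lambda\Theta_{h_0}\leq m\Id\ ,\qquad f^-(h)=\tr(h^{-1}h_0)\ .
\end{equation}

Fix a point $p\in X$. (This makes room for a boundary even when
$Z=\emptyset$.) Exhaust the connected manifold $X^*=X\setminus\{p\}$ by
relatively compact domains $\Omega_1\subset\Omega_2\subset\cdots$ with
smooth boundary.

\begin{prop}[{\sc Nondegeneracy}]\label{prop:limit}
Assume $\Fc$ is stable. Let $h_j$ be HE metrics on $E|_{\Omega_j}$ with
constants $\lambda_j\to\lambda\leq\mu(\Fc)$, and suppose that
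$$
f^+(h_j)\leq1\ ,\qquad \int_{\Omega_j}f^+(h_j)\geq c>0\ .
$$
Then $\lambda=\mu(\Fc)$, and a subsequence converges in
$C^\infty_{loc}(X^*)$ to an HE metric.
\end{prop}

\begin{proof}
{\bf Step 1: a weak limit.}
For a local holomorphic section $s$, the functions $|s|^2_{h_j}$ are
locally uniformly bounded, and by \eqref{eq:bochner} their Laplacians are
locally uniformly bounded below. So they are bounded in $W^{1,2}_{loc}$. By
polarization and Rellich's theorem, a subsequence of $h_j$ converges almost
everywhere to a measurable semidefinite form $h$. We have $f^+(h)\leq1$,
and $h\neq0$ by dominated convergence. If $k+\lambda>0$ and $\sigma$ is a
local holomorphic section of $\bigwedge^q(E(k))$, then $|\sigma|_h^2$ has
weight $q(k+\lambda)$, being the limit of $|\sigma|^2_{h_j}$.

\smallskip\noindent{\bf Step 2: the kernel is algebraic.}
The rational sections $s$ of $\Fc$ with $|s|_h=0$ a.e.\ form a vector space
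over $\mathbb C(Y)$. Let $\Sc\subset\Fc$ be the corresponding saturated
coherent subsheaf. Put $\Qc=\Fc/\Sc$ and $q=\rk\Qc$. Then $q\geq1$, and $h$
descends to $\Qc$ almost everywhere. We claim that it is positive definite
on $\Qc$ over a set of positive measure.

Suppose instead that $h$ has rank at most $q-1$ almost everywhere. For
large $k$, the form $\|\sigma\|^2=\int_X|\sigma|_h^2$ is positive definite
on
$$
H^0(\Qc(k))=H^0(\Fc(k))/H^0(\Sc(k))\ .
$$
Apply Proposition \ref{prop:mean}(2) to a countable dense set of sections.
For almost every $x$, it gives
$|\sigma(x)|_h^2\leq\binom{n+k+\lambda}{n}\|\sigma\|^2$ for all $\sigma$ at
once. The sum $\sum_i|\sigma_i(x)|_h^2$ over an orthonormal basis does not
depend on the basis, and for given $x$ we can choose the basis so that at
most $q-1$ terms are nonzero. Integrating,
$$
\dim H^0(\Qc(k))=\int_X\sum_i|\sigma_i|_h^2\leq
(q-1)V\binom{n+k+\lambda}{n}\ .
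$$
But the Hilbert polynomial of $\Qc$ has leading term $qVk^n/n!$. Letting
$k\to\infty$ gives a contradiction, which proves the claim.

\smallskip\noindent{\bf Step 3: the kernel is zero.}
Fix a large $k$, and choose $\sigma_1,\dots,\sigma_q\in H^0(\Fc(k))$ whose
images in $\Qc(k)$ are generically independent. Their wedge product defines
a section of $\det(\Qc(k))$, whose divisor $D$ has degree
$qV(k+\mu(\Qc))$. The function
$f=|\sigma_1\wedge\cdots\wedge\sigma_q|_h^2$ is bounded and has weight
$\kappa=q(k+\lambda)$. By Step 2 it is not zero almost everywhere.

Outside a set of codimension $2$, the sheaf $\Qc$ is locally free on $X$.
There we can write locally $f=|u|^2|e_1\wedge\cdots\wedge e_q|_h^2$, where
$u$ is an equation for $D$ and the $e_i$ are holomorphic sections of $E(k)$
lifting a frame of $\Qc(k)$. The second factor also has weight $\kappa$. By
the Poincar\'e-Lelong formula,
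$$
(\Delta\log f+\kappa)\,\omega^n\geq[D]\wedge\omega^{n-1}
$$
on this open set. The right side has mass $\deg D$, so Proposition
\ref{prop:mean}(1) gives $\deg D\leq\kappa V$. In other words,
$$
\mu(\Qc)\leq\lambda\leq\mu(\Fc)\ .
$$
Stability forces $\Sc=0$, and then $\lambda=\mu(\Fc)$.

\smallskip\noindent{\bf Step 4: smooth convergence.}
The functions $\log\det(h_0^{-1}h_j)$ are locally uniformly bounded above,
and their Laplacians $\tr\Lambda\Theta_{h_0}-r\lambda_j$ are locally
uniformly bounded. By Steps 2 and 3 they have a finite limit at some point.
Harnack's inequality then bounds them locally uniformly on $X^*$. So the
$h_j$ are locally uniformly bounded below as well as above, and Lemma
\ref{lem:interior} applies.
\end{proof}

\section{Singular DUY theorem}

From now on $\Fc$ is stable, and $\mu=\mu(\Fc)$.

\subsection{Existence}

\begin{prop}\label{prop:existence}
There is a smooth HE metric $h$ on $E\to X$, with constant $\mu$, such that
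$f^+(h)$ and $f^-(h)$ are bounded.
\end{prop}

\begin{proof}
The function $P=f^+(h_0)=\sum_{a,b}|t_b(s_a)|^2$ is bounded and positive on
$X$. Rescale the $s_a$ so that $P\leq r$, and note that $f^-(h_0)=r$. For
$\lambda\in[-m,m]$, let $h_{j,\lambda}$ be the HE metric on $\Omega_j$ with
constant $\lambda$ and boundary values $h_0$ given by Theorem
\ref{thm:dirichlet}. Put
$$
M_j^\pm(\lambda)=\max\Big\{r,\ \sup_{\Omega_j}f^\pm(h_{j,\lambda})\Big\}\ .
$$
The function $f^\pm(h_{j,\lambda})$ has weight $m\pm\lambda$ and is at most
$r$ on $\partial\Omega_j$. By the maximum principle,
$M_j^+(-m)=r\leq M_j^-(-m)$ and $M_j^-(m)=r\leq M_j^+(m)$. By continuity
there is $\lambda_j\in[-m,m]$ with
$$
M_j^+(\lambda_j)=M_j^-(\lambda_j)=:M_j\ .
$$
Write $h_j=h_{j,\lambda_j}$ and $f_j^\pm=f^\pm(h_j)$.

The function $\max\{f_j^\pm,r\}$, extended by $r$ outside $\Omega_j$, is
continuous and has weight $2m$ on $X$. Proposition \ref{prop:mean}(2) gives
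$M_j\leq C(rV+\int_{\Omega_j}f_j^\pm)$. Also $f_j^+f_j^-\geq P$ by the
Cauchy-Schwarz inequality, so $f_j^\pm\geq P/M_j$. Using the first
inequality when $M_j\geq2CrV$ and the second otherwise, we find $c>0$,
independent of $j$, such that
\begin{equation}\label{eq:balanced}
\frac{f_j^\pm}{M_j}\leq1\ ,\qquad
\int_{\Omega_j}\frac{f_j^\pm}{M_j}\geq c\ .
\end{equation}

Pass to a subsequence with $\lambda_j\to\lambda$. Both \eqref{eq:balanced}
and the desired conclusion are symmetric under duality, and $\Fc^*$ is
stable of slope $-\mu$. So we may assume $\lambda\leq\mu$. By Proposition
\ref{prop:limit}, a subsequence of $h_j/M_j$ converges to an HE metric $h$
on $X^*$ with constant $\mu$, and $f^+(h)\leq1$. Now
$$
\frac{f_j^-}{M_j}=\frac{f^-(h_j/M_j)}{M_j^2}\ ,
$$
and the numerator on the right converges pointwise to $f^-(h)$. If $M_j$
were unbounded, the left side would tend to $0$ pointwise along a
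subsequence, contradicting \eqref{eq:balanced}. So $M_j\leq M$, and
$f^-(h)\leq M^2$.

It remains to fill in $p$. On a small ball $B$ around $p$, let $h'$ be an
HE metric with constant $\mu$ and boundary values $h$. The function
$\tr(h^{-1}h')+\tr(h'^{-1}h)-2r$ is nonnegative and bounded, and it
vanishes on $\partial B$. It is subharmonic on $B\setminus\{p\}$ by
\eqref{eq:bochner}, applied to the identity maps between $(E,h)$ and
$(E,h')$. Hence it is zero, and $h=h'$ extends smoothly over $p$.
\end{proof}

\subsection{The curvature is square integrable}\label{sec:curvature}

\begin{prop}\label{prop:L2}
The metric of Proposition \ref{prop:existence} satisfies
$\int_X|\Theta_h|^2<\infty$.
\end{prop}

\begin{proof}
We may assume $Z\neq\emptyset$, so that $n\geq3$. We compare $h$ with
$h_0$, using two algebraic facts.

First, $\tr(\Theta_{h_0}^2)\wedge\omega^{n-2}$ is absolutely integrable on
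$X$. Indeed, $(E(-m),h_0)$ is the pullback of the tautological bundle by a
morphism from $X$ to a Grassmannian $\mathrm{Gr}$. Our form is therefore the
restriction of a smooth form on $\PP^N\times\mathrm{Gr}$ to the graph of
this morphism, and the graph, being quasi-projective, has finite volume.

Second, for small $\ep$ there is $L=C|\log\ep|$ such that
\begin{equation}\label{eq:compare}
e^{-L}h_0\leq h\leq e^Lh_0\qquad\text{on }\{\delta\geq\ep/4\}\ .
\end{equation}
To see this, let $s_I$ run over the $r$-fold wedge products of the $s_a$.
As $f^+(h)$ is bounded,
$$
\sum_I|s_I|^2_{h_0}=\det(h^{-1}h_0)\sum_I|s_I|_h^2\leq C\det(h^{-1}h_0)\ .
$$
The left side is the sum of the squared norms of the $r\times r$ minors of
$(t_b(s_a))$. It is a continuous semialgebraic function on $Y$ that is
positive off $Z$, so by the {\L}ojasiewicz inequality
\cite[Cor.\ 2.6.7]{BCR} it is at least $c\delta^\nu$ for some $\nu$. The
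eigenvalues of $h^{-1}h_0$ are bounded above by \eqref{eq:h0}, and so each
is at least $c\delta^\nu$. This proves \eqref{eq:compare}.

Fix $\ep$ and work on $\{\delta\geq\ep/4\}$. Put
$\xi=\log(h_0^{-1}h)-L\Id$, so that $-2L\leq\xi\leq0$. Let $\Theta_t$ and
$\partial_t$ be the curvature and the $(1,0)$-derivative of the metric
$e^Lh_0e^{t\xi}$. Then $\Theta_0=\Theta_{h_0}$, $\Theta_1=\Theta_h$, and
$\dot\Theta_t=\ii\db\partial_t\xi$. Set
$$
\beta_t=\tr(\xi\Theta_t)\ ,\qquad
\gamma_t=\ii\tr(\partial_t\xi\wedge\db\xi)\ ,\qquad
\Gamma=\int_0^1\gamma_t\,dt\ .
$$
Each $\gamma_t$ is semipositive, since $\xi$ is self-adjoint for all of
these metrics. The Bianchi identity and the Leibniz rule give
$$
\frac{d}{dt}\tr\Theta_t^2=-2\,dd^c\beta_t\ ,\qquad
\dot\beta_t=\gamma_t-\tfrac12dd^c\tr\xi^2\ .
$$
Integrate in $t$, using
$\int_0^1\beta_t\,dt=\beta_1-\int_0^1t\dot\beta_t\,dt$. We obtain
\begin{align}
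\tr\Theta_{h_0}^2-\tr\Theta_h^2
&=2\,dd^c\Big(\beta_1-\int_0^1t\gamma_t\,dt\Big)\ ,\label{eq:BC}\\
\Lambda\Gamma=\Lambda\beta_1-\Lambda\beta_0+\tfrac12\Delta\tr\xi^2
&\leq CL+\tfrac12\Delta\tr\xi^2\ .\label{eq:Gamma}
\end{align}
In \eqref{eq:Gamma} we used $\Lambda\beta_1=\mu\tr\xi$, and also
$\Lambda\beta_0\geq m\tr\xi$, which follows from $\xi\leq0$ and
\eqref{eq:h0}.

Let $T=X\cap\{\ep\leq\delta\leq2\ep\}$. The function
$\chi_{\ep/2}(1-\chi_{2\ep})$ equals $1$ on $T$ and is supported in
$\{\ep/2\leq\delta\leq4\ep\}$. Testing \eqref{eq:Gamma} against it and
using \eqref{eq:tube} gives
$$
\int_T\Lambda\Gamma\leq CL^2\ep^4\ .
$$
Since $h$ is HE, the pointwise Hodge-Riemann relation for the primitive
part of $\Theta_h$ gives
$-\tr(\Theta_h^2)\wedge\omega^{n-2}\geq(c|\Theta_h|^2-C)\,\omega^n$. Now
integrate \eqref{eq:BC} against $\chi_\ep^4\,\omega^{n-2}$. The form
$dd^c(\chi_\ep^4)$ is supported in $T$ and bounded by
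$C\ep^{-2}\chi_\ep^2$. Moreover $|\beta_1|\leq CL|\Theta_h|$ and
$0\leq\int_0^1t\gamma_t\,dt\leq\Gamma$. So
$J_\ep=\int_X\chi_\ep^4|\Theta_h|^2$, which is finite, satisfies
$$
J_\ep\leq C+C\ep^{-2}\int_T\big(L\chi_\ep^2|\Theta_h|+\Lambda\Gamma\big)
\leq C+C\ep L\sqrt{J_\ep}+C\ep^2L^2\ .
$$
As $\ep L\to0$, the $J_\ep$ stay bounded, and Fatou's lemma finishes the
proof.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
Any two admissible HE metrics $h,h'$ on $\Fc$ are proportional.
\end{prop}

\begin{proof}
Both metrics are smooth on $U=Y\setminus\Sigma$, for a closed set
$\Sigma\supset Z$ of Hausdorff dimension at most $2n-4$. Order them so that
their constants satisfy $\lambda'\leq\lambda$. Regard the identity as a
holomorphic section $\iota$ of $\Hom((E,h),(E,h'))$. The curvature $\Theta$
of this bundle is square integrable, and
$\Lambda\Theta=(\lambda'-\lambda)\Id$. By \eqref{eq:logbochner},
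$$
dd^c\log(1+|\iota|^2)\geq\alpha-\beta\ ,\qquad
\alpha=\frac{Q(\iota)}{(1+|\iota|^2)^2}\ ,\qquad
\beta=\frac{\langle\Theta\iota,\iota\rangle}{1+|\iota|^2}\ .
$$
Here $\alpha$ is semipositive, $\beta$ is integrable, and
$\Lambda\beta\leq0$.

Let $G$ be the Grassmannian of linear subspaces $\Pi\subset\PP^N$ of
codimension $n-1$, with its invariant probability measure. Those through a
given point have real codimension $2n-2$ in $G$, so those meeting $\Sigma$
form a null set. By Bertini's theorem, $Y\cap\Pi$ is thus a smooth compact
curve in $U$ for almost every $\Pi$. On such a curve Stokes' theorem gives
$\int_{Y\cap\Pi}\alpha\leq\int_{Y\cap\Pi}\beta$. Crofton's formula
\cite[\S\S13--14]{Chi} states that
$$
\int_G\Big(\int_{U\cap\Pi}\eta\Big)\,d\Pi=\int_U\eta\wedge\omega^{n-1}
$$
for every continuous $(1,1)$-form $\eta$ on $U$ that is semipositive or
integrable. Hence $\int_U\Lambda\alpha\leq\int_U\Lambda\beta\leq0$, and
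$\iota$ is parallel.

So $h$ and $h'$ have the same Chern connection, and the endomorphism
$h^{-1}h'$ is parallel, hence holomorphic. Holomorphic functions extend
across closed sets of zero $(2n-2)$-dimensional Hausdorff measure
\cite{Sh}, so it extends to $X$. It then extends to $Y$ because $\Fc$ is
reflexive and $Y$ is normal. A stable sheaf is simple, so $h^{-1}h'$ is a
constant.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:existence} and \ref{prop:L2} give an admissible HE
metric $h$, and Proposition \ref{prop:unique} gives its uniqueness up to
scale.

Let $s$ be a section of $\Fc$ over an open set $W\subset Y$. Since $f^+(h)$
is bounded, $|s|$ is locally bounded on $W$. Let
$0\leq\zeta\in C^\infty(\PP^N)$ restrict to a compactly supported function
on $W$. By \eqref{eq:bochner} and \eqref{eq:cutoff},
$$
\int_X\chi_\ep\zeta\,\Lambda Q(s)
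=\int_X|s|^2\big(\Delta(\chi_\ep\zeta)+\mu\chi_\ep\zeta\big)\leq C\ ,
$$
uniformly in $\ep$. Thus $\partial_hs\in L^2_{loc}(W)$. Since
$|d\log^+|s|^2|\leq C|\partial_hs|$ almost everywhere, the locally bounded
function $\log^+|s|^2$ has gradient in $L^2_{loc}(W)$. Finally,
$\|d\chi_\ep\|_{L^2}\to0$ by \eqref{eq:tube}, so $\zeta\log^+|s|^2$ is the
$W^{1,2}$ limit of the functions $\chi_\ep\zeta\log^+|s|^2$, which have
compact support in $X$. Hence
$\log^+|s|^2\in W^{1,2}_{loc}\cap L^\infty_{loc}$ on all of $W$.
\end{proof}

\end{document}
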